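# Vector-like Singlet Quarks: Counting the Conditions for CP Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many CP-odd weak-basis invariants are needed to decide whether CP is conserved in the Standard Model with $n=n_u+n_d$ isosinglet vector-like quarks (VLQs). These models contain $2n+1$ physical phases. We prove that the minimal number of invariants is exactly $3n+1$ in the region where the light up-type quarks are non-degenerate and no light generation decouples. The invariants are given explicitly. The lower bound is topological and applies to any continuous invariants. For a single VLQ we find four polynomial invariants which are necessary and sufficient on the entire parameter space, and we show that three never suffice. Earlier lists for this model contain seven or nine. For arbitrary $n_u$ and $n_d$ we also give a complete set, of size linear in $n$, which requires no assumption on masses or mixing.

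## 1 Introduction

In the Standard Model (SM), the quark mass matrices conserve CP if and only if a single weak-basis (WB) invariant vanishes [1]. There is one physical phase and one condition.

Isosinglet vector-like quarks (VLQs), reviewed by Alves et al. [2], add two phases each. Necessary conditions for CP invariance in their presence go back to Ref. [3]. Sufficient conditions are harder to find, and section 3.3 of Ref. [2] leaves the general case open.

For one VLQ, del Aguila, Aguilar-Saavedra and Branco [4] gave seven invariants and argued that the number needed becomes unmanageable as more quarks are added. De Lima and Nishi [5] later constructed the ring of invariants of that model. They found nine CP-odd generators and an example of CP violation missed by earlier lists. Related analyses for singlets and doublets appear in Ref. [6]. Most recently, Lu [7] studied the similar problem of a $4\times4$ Hermitian matrix modulo rephasings and obtained seven cycle conditions, necessary as a set.

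Other work concerns general Hermitian $3\times3$ matrices. Lebedev [8] assigned $3N-5$ invariants to the $3N-5$ phases of $N$ non-degenerate matrices, and proposed $\mathcal O(N^3)$ conditions for the general case. Bonnefoy et al. [9] likewise use three invariants for each Hermitian Wilson coefficient. Our section 4.1 adopts this idea of three traces per matrix, with a different choice of traces. For Majorana neutrinos, Yu and Zhou [10] showed by example that a set with as many invariants as phases may be insufficient.

Here we ask for the smallest number of invariants among *all* possible choices. The results are collected in table 1, where "regular" denotes the region described in the abstract and defined in section 2.

| Number of VLQs | Phases | Minimal number, regular models | Minimal number, all models |
|---|---|---|---|
| $n=1$ | $3$ | $4$ | $4$ |
| any $n\ge1$ | $2n+1$ | $3n+1$ | between $3n+1$ and $6n+11$ |
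| $n=2^s$ | $2n+1$ | $3n+1$ | between $4n$ and $6n+11$ |

**Table 1:** Number of CP-odd invariants needed to characterize CP invariance.

After fixing the notation in section 2, we reduce the problem to one about $3\times3$ matrices in section 3. The exact count $3n+1$ is derived in section 4. In section 5 we drop all assumptions on masses and mixing. Strong CP violation is a separate question and is not considered.

## 2 Setup and Notation

### 2.1 Mass matrices

We use the notation of Ref. [2] and measure masses in units of an arbitrary fixed scale. For $q=u,d$,

$$
\mathcal M_q=\begin{pmatrix}m_q&\overline m_q\\ \overline M_q&M_q\end{pmatrix},\qquad
\mathcal M_q\mathcal M_q^\dagger=\begin{pmatrix}h_q&p_q\\ p_q^\dagger&H_q\end{pmatrix},
\tag{2.1}
$$

with diagonal blocks of sizes $3$ and $n_q$. We introduce the Hermitian $3\times3$ matrices

$$
K^q_k\equiv p_q\,H_q^k\,p_q^\dagger ,
\tag{2.2}
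$$

which are the analogues of the Markov parameters of a linear system.

If $H_q$ is invertible, $k$ may be negative, and the effective squared mass matrix of the light quarks is $h^q_{\rm eff}=h_q-K^q_{-1}$. In the WB where $\overline M_q=0$,

$$
h^q_{\rm eff}=m_qm_q^\dagger,\qquad K^q_k=\overline m_q\,(M_q^\dagger M_q)^{k+1}\,\overline m_q^\dagger .
\tag{2.3}
$$

We call a model *regular* if

- $H_u$ and $H_d$ are invertible,
- $h^u_{\rm eff}$ has three distinct eigenvalues, and
- $h^u_{\rm eff}$ and $h^d_{\rm eff}$ have no common eigenvector.

This is the region of phenomenological interest, since the observed up-type masses are distinct and no CKM element has unit modulus. The VLQs of a regular model may be degenerate, and their mixing is arbitrary.

### 2.2 Weak bases and complete sets

A WB transformation acts as $\mathcal M_q\to{\rm diag}(W_L,W_L^q)^\dagger\,\mathcal M_q\,\mathcal W_R^q$. All factors are unitary, and $W_L$ is common to both sectors. The matrices $h_q$, $h_{\rm eff}^q$ and $K^q_k$ all transform as $X\to W_L^\dagger XW_L$. CP is conserved if and only if some WB transformation takes $(\mathcal M_u,\mathcal M_d)$ to its complex conjugate [2,3].

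By a *CP-odd invariant* we mean a continuous real function of the mass matrices which is WB invariant and changes sign under complex conjugation. It vanishes whenever CP is conserved. A set of CP-odd invariants is *complete* on a region if their joint vanishing there implies CP invariance. Oddness is essential to the counting, since any list of conditions can be merged into one CP-even sum of squares.

We denote the smallest size of a complete set by $\nu_{\rm reg}$ for regular models and by $\nu_{\rm all}$ for the whole parameter space. Clearly $\nu_{\rm all}\geq\nu_{\rm reg}$.

Hermitian matrices are called *simultaneously real* if one unitary conjugation makes all of them real. The symbol $E_{ij}$ denotes a matrix unit, and ${\rm Im}$ acts entrywise.

## 3 Reduction to Three-by-Three Matrices

### 3.1 The case of the SM

For Hermitian $A={\rm diag}(a_1,a_2,a_3)$ and $B$, one has

$$
{\rm Tr}[A,B]^3=3\det[A,B]=6i\,\Delta_A\,{\rm Im}(B_{12}B_{23}B_{31}),
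\tag{3.1}
$$

with $\Delta_A=(a_1-a_2)(a_2-a_3)(a_3-a_1)$. If $B_{12}B_{23}B_{31}$ is real, a rephasing makes $B$ real. If $\Delta_A=0$, a rotation in a degenerate eigenspace of $A$ sets this product to zero. One recovers the known result [1] that $A$ and $B$ are simultaneously real if and only if (3.1) vanishes.

### 3.2 Adding VLQs

We now show that, for arbitrary mass matrices, *CP is conserved if and only if the $n+2$ matrices*

$$
h_u,\quad h_d,\quad K^q_k\qquad(q=u,d;\ \ k=0,\dots,n_q-1)
\tag{3.2}
$$

*are simultaneously real.*

Suppose first that CP is conserved. Then there is a unitary $W$ with $W^\dagger XW=X^*$ for every $X$ in (3.2). The antiunitary map $T\psi=W\psi^*$ commutes with all these matrices. If $T^2=1$, then $T$ fixes an orthonormal basis, in which every $X$ is real. There are three cases.

- The matrices commute. They are then simultaneously diagonalizable, hence simultaneously real.
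- They act irreducibly. By Schur's lemma $T^2=WW^*=c\,\mathbb 1$. The number $c$ is real because $T$ commutes with $T^2$, and $c^3=|\det W|^2=1$. Hence $T^2=1$.
- They have a unique common eigenline and act irreducibly on the orthogonal plane. Then $T$ preserves both subspaces, with $T^2=1$ on the line and $T^2=\pm1$ on the plane. With the minus sign, Kramers degeneracy would make every $X$ a scalar on the plane, contradicting irreducibility. Hence $T^2=1$.

Conversely, suppose that the matrices (3.2) are real. In each sector, diagonalize $H$ and let $\lambda_j$ be its distinct eigenvalues, with multiplicities $\ell_j$. Split $p$ into the corresponding $3\times\ell_j$ blocks $p_j$, so that

$$
K_k=\sum_j\lambda_j^k\;p_jp_j^\dagger .
\tag{3.3}
$$

The Vandermonde matrix has full column rank, so every $p_jp_j^\dagger$ is real. This matrix is positive semidefinite and has rank at most $\ell_j$. It therefore equals $r_jr_j^T$ for a real $3\times\ell_j$ matrix $r_j$, and $p_j=r_jW_j$ for some unitary $W_j$.

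Absorbing the $W_j$ in $W_L^q$ leaves $H$ unchanged and makes $\mathcal M\mathcal M^\dagger$ real. By the polar decomposition, a choice of $\mathcal W_R^q$ then gives $\mathcal M=(\mathcal M\mathcal M^\dagger)^{1/2}$, which is real. Thus CP is conserved.

When the $H_q$ are invertible, eq. (3.3) shows that any $n_q$ consecutive $K^q_k$ span the same real vector space, and that this space contains $K^q_{-1}$. We may then shift the range of $k$ in (3.2) and replace $h_q$ by $h^q_{\rm eff}$.

## 4 The Minimal Number of Conditions

### 4.1 A complete set of $3n+1$ invariants

Consider a regular model, and set $A=h^u_{\rm eff}$ and $B=h^d_{\rm eff}$. We define

$$
C_1=[A,B],\qquad C_2=[A^2,B],\qquad C_3=[C_1,C_2],
\tag{4.1}
$$

and the $3n+1$ CP-odd invariants

$$
I_0={\rm Im\,Tr}\,C_1^3,\qquad I^q_{a,k}={\rm Im\,Tr}\,(C_aK^q_k),
\tag{4.2}
$$

where $a=1,2,3$, $q=u,d$ and $k=0,\dots,n_q-1$. They become polynomials after multiplication by powers of $\det H_u\det H_d$.

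Suppose that they all vanish. Since $I_0=0$, we may take $A$ diagonal and $B$ real. The $C_a$ are then real and antisymmetric, $(C_a)_{ij}=\epsilon_{ijl}(\mathbf c_a)_l$, and a direct computation gives

$$
\mathbf c_3=-\,\mathbf c_1\times\mathbf c_2=-\Delta_A\,\big(B_{12}B_{13},\;B_{12}B_{23},\;B_{13}B_{23}\big).
\tag{4.3}
$$

Regularity implies that $\Delta_A\neq0$ and that at least two of $B_{12},B_{13},B_{23}$ are non-zero. Hence $\mathbf c_1\times\mathbf c_2\ne0$, and the $C_a$ form a basis of the real antisymmetric matrices. Since $I^q_{a,k}={\rm Tr}(C_a\,{\rm Im}K^q_k)$, every $K^q_k$ is real in this same basis. By section 3.2, *the set (4.2) is complete on regular models.*

The choice of traces matters, as two examples with one VLQ show.

- Ref. [8] uses $[A,B^2]$ in place of $C_3$. Take $B=A+E_{11}$ and $K_0=E_{33}$, where $A$ is positive and non-degenerate with ${\rm Im}(A_{12}A_{23}A_{31})\neq0$. This model is regular and violates CP. Yet $I_0=0$, and the $33$ entries of $[A,B]$, $[A^2,B]$ and $[A,B^2]$ vanish.
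- Single-trace sets of the kind used in Ref. [9] fail if they contain both ${\rm Im\,Tr}(ABK)$ and ${\rm Im\,Tr}(A^2B^2K)$ among their three traces. Take $A={\rm diag}(1,2,3)$, and let $B$ have diagonal $(11,8,3)$ and unit off-diagonal entries. Then $[A^2,B^2]=60[A,B]$, so at most two traces are independent. But ${\rm Im}(pp^\dagger)$ can be any real antisymmetric matrix.

### 4.2 Why fewer invariants cannot suffice

The matrices $K_k^q$ are constrained, because each VLQ contributes a term of rank one to (3.3). This is why there are only $2n+1$ phases, and one might hope to shorten (4.2) accordingly. The obstruction is the following form of the Borsuk–Ulam theorem, whose proof is recalled in appendix A.

*Let $\mathcal E$ be a real vector bundle of rank $b$ over a compact manifold, with total Stiefel–Whitney class $w(\mathcal E)$, and let $\overline w=w^{-1}$. Suppose that $N$ continuous functions on its unit sphere bundle are odd on each fibre and have no common zero. Then*

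$$
\overline w_j(\mathcal E)\neq0\quad\Longrightarrow\quad N\ge b+j .
\tag{4.4}
$$

We construct a sphere bundle of regular CP-violating models. Take $\overline M_q=0$, and let $M_q$ be diagonal with distinct positive entries. Let $d_u$ and $d_d$ be positive, non-degenerate diagonal $3\times3$ matrices. Let $V(\delta)$ be the standard parameterization of a unitary mixing matrix, with its three angles fixed in $(0,\pi/2)$. Finally, fix $\rho_1,\dots,\rho_n>0$ and $0<\varepsilon<\pi$.

To angles $\theta_1,\dots,\theta_n$ and a unit vector $(x_0,x_1,y_1,\dots,x_n,y_n)\in\mathbb R^{2n+1}$ we associate the model

$$
m_u=d_u,\qquad m_d=V(\varepsilon x_0)\,d_d,\qquad
\chi_r=\frac{\rho_r}{\sqrt{1+\varepsilon^2(x_r^2+y_r^2)}}
\begin{pmatrix}\cos\theta_r-i\varepsilon x_r\sin\theta_r\\ \sin\theta_r+i\varepsilon x_r\cos\theta_r\\ i\varepsilon y_r\end{pmatrix},
\tag{4.5}
$$

where $\chi_1,\dots,\chi_n$ are the columns of $(\overline m_u\ \ \overline m_d)$. No entry of $V$ has unit modulus, so these models are regular. Complex conjugation acts as $(x,y)\to(-x,-y)$.

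Every model in this family violates CP. Indeed, CP invariance requires $I_0\propto\sin(\varepsilon x_0)=0$, so $x_0=0$. Then $A$ is diagonal and $B$ is real, and section 4.1 shows that all $K^q_k$ must be real. Since the VLQ masses in each sector are distinct, eq. (3.3) makes each $\chi_r\chi_r^\dagger$ real. The real and imaginary parts of $\chi_r$ are therefore parallel. They are also orthogonal, and the real part is non-zero, so $x_r=y_r=0$. This is impossible for a unit vector.

Now observe that

$$
(\theta_r,x_r,y_r)\to(\theta_r+\pi,\;x_r,\;-y_r)
\tag{4.6}
$$

only reverses the sign of $\chi_r$. This is the WB transformation which reverses the sign of both chiralities of the $r$-th VLQ. Any WB invariant is thus a function on the sphere bundle of

$$
\mathcal E=\mathbb R^{n+1}\oplus L_1\oplus\dots\oplus L_n
$$

over the torus $(\mathbb R/\pi\mathbb Z)^n$, where $L_r$ is the Möbius line bundle on the $r$-th circle.

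The mod 2 cohomology of the torus is $\mathbb Z_2[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$, with $\xi_r=w_1(L_r)$. Therefore

$$
\overline w(\mathcal E)=\prod_r(1+\xi_r)^{-1}=\prod_r(1+\xi_r),\qquad \overline w_n(\mathcal E)=\xi_1\cdots\xi_n\neq0 .
\tag{4.7}
$$

The members of a complete set are odd on each fibre and have no common zero on this bundle. By (4.4), there are at least $(2n+1)+n$ of them. Together with section 4.1, this proves

$$
\boxed{\;\nu_{\rm reg}=3(n_u+n_d)+1\;}
\tag{4.8}
$$

Each VLQ brings two phases but requires three conditions. Note that the argument uses neither degenerate masses nor decoupled quarks. The eigenvalues of $h^q_{\rm eff}$, the three standard angles, the VLQ mass parameters and the mixing strengths $\rho_r$ are all held fixed in (4.5).

### 4.3 Consequences for the effective theory

Take $\overline M_q=0$ and $M_q$ positive and diagonal. Integrating out the down-type VLQs at tree level gives

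$$
\mathscr L_{\rm eff}=\overline Q_L\Phi\,\overline Y_d\;\frac{i\gamma^\mu D_\mu}{M_d^2+(\gamma^\mu D_\mu)^2}\;\overline Y_d^\dagger\,\Phi^\dagger Q_L ,
\tag{4.9}
$$

where $\overline Y_d=\sqrt2\,\overline m_d/v$. The up sector is analogous. By (2.3), the term of dimension $4+2j$ has a coefficient proportional to $K^q_{-j-1}$. Choosing $k=-2,\dots,-n_q-1$ in section 3.2, we see that the tree-level coefficients up to dimension $4+2\max(n_u,n_d)$ decide whether the full theory conserves CP.

This dimension cannot be lowered. Take a real regular model with $n_d\geq n_u$ and distinct down-type VLQ masses $M_r$. Choose a non-zero real vector $(c_r)$ with $\sum_rc_rM_r^{-2j}=0$ for $j=1,\dots,n_d-1$, and replace the columns of $\overline m_d$ by $(1,ic_r,0)^T$. CP is now violated, although every tree-level coefficient of dimension below $4+2n_d$ is real.

## 5 Arbitrary Masses and Mixing

Degenerate spectra arise in chiral limits and in models with flavour symmetries. There the set (4.2) may fail, and we need different constructions.

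### 5.1 Models with a single VLQ

Let $n=1$, with the VLQ in either sector. We now set $A=h_u$, $B=h_d$ and $P=pp^\dagger$, and define

$$
G=-i[A,B],\qquad Q=({\rm Tr}P)\,\mathbb 1-P,\qquad \widehat G=QGQ-\tfrac12\,{\rm Tr}(QG)\,Q .
\tag{5.1}
$$

We claim that *CP is conserved if and only if the four polynomials*

$$
\boxed{
\begin{aligned}
F_1&=\det G+{\rm Tr}(PG), &\qquad F_2&={\rm Tr}(\widehat GA),\\
F_3&={\rm Tr}(\widehat GB), &\qquad F_4&={\rm Tr}\big[\widehat G\,(APA+BPB)\big]
\end{aligned}}
\tag{5.2}
$$

*vanish.* They are real and WB invariant. They are CP-odd because conjugating the mass matrices sends $G$ to $-G^*$.

Suppose that all four vanish. We must show that $A$, $B$ and $P$ are simultaneously real. If $P=0$, then $F_1=\det G$ and section 3.1 applies. Otherwise, choose a basis where

$$
P=\rho E_{33},\qquad A=\begin{pmatrix}a&\alpha\\ \alpha^\dagger&A_{33}\end{pmatrix},\qquad
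B=\begin{pmatrix}b&\beta\\ \beta^\dagger&B_{33}\end{pmatrix},
\tag{5.3}
$$

with $\rho>0$ and with $a,b$ of size $2\times2$. Setting $\gamma=2\,{\rm Im}(\alpha^\dagger\beta)$, we have

$$
G=\begin{pmatrix}g-\frac\gamma2\mathbb 1&\zeta\\ \zeta^\dagger&\gamma\end{pmatrix},\qquad
g=-i[a,b]+D,\qquad
D=-i(\alpha\beta^\dagger-\beta\alpha^\dagger)+\frac\gamma2\mathbb 1 .
\tag{5.4}
$$

Both $g$ and $D$ are traceless, and the form of $\zeta$ will not be needed. The only non-zero block of $\widehat G$ is $\rho^2g$. With $S=\alpha\alpha^\dagger+\beta\beta^\dagger$, the conditions $F_2=F_3=F_4=0$ read

$$
{\rm Tr}(Da)=0,\qquad{\rm Tr}(Db)=0,\qquad{\rm Tr}(gS)=0 .
\tag{5.5}
$$

From $\beta^\dagger S\alpha=(\beta^\dagger\alpha)\,{\rm Tr}S$ we also obtain the identity

$$
{\rm Tr}(DS)=-\tfrac12\,\gamma\,{\rm Tr}S .
\tag{5.6}
$$

We first show that $\gamma=0$. If not, eq. (5.6) gives ${\rm Tr}(DS)\ne0$, and in particular $D\neq0$. Expand the $2\times2$ matrices in Pauli matrices. By (5.5), the three-vectors of $a$ and $b$ are orthogonal to that of $D$, so their cross product is parallel to it. Hence $g=\kappa D$ for some real $\kappa$, and the last condition in (5.5) forces $\kappa=0$. With $g=0$, eq. (5.4) yields

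$$
F_1=\gamma\left(\frac{\gamma^2}{4}+\frac{|\zeta|^2}{2}+\rho\right)\neq0,
\tag{5.7}
$$

a contradiction.

Thus $\alpha^\dagger\beta$ is real, and a $U(2)$ rotation makes both $\alpha$ and $\beta$ real. Then $D=(\alpha_1\beta_2-\alpha_2\beta_1)\,\sigma_2$. Three cases remain.

- If $\alpha$ and $\beta$ are independent, the first two conditions in (5.5) say that $a$ and $b$ are real.
- If they span a line, a real rotation aligns it with the first axis. The last condition in (5.5) becomes ${\rm Im}(a_{12}b_{12}^*)=0$. Rephasing the second axis makes $a$ and $b$ real without changing $\alpha$ or $\beta$.
- If $\alpha=\beta=0$, we diagonalize $a$ and make $b$ real by a rephasing.

The set (5.2) is therefore complete on the whole parameter space. Combining this with (4.8), we conclude that

$$
\nu_{\rm all}=4\qquad(n=1).
\tag{5.8}
$$

This does not conflict with Refs. [5,7]. The former counts generators of a ring, while the latter concerns a particular list of cycle invariants.

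### 5.2 Models with any number of VLQs

For $n\ge2$ it is not enough to test the matrices (3.2) three at a time, as in the general conditions of Ref. [8]. Consider the projectors on $(1,0,0)$, $(0,1,0)$, $(1,1,1)$ and $(1,e^{2\pi i/3},e^{-2\pi i/3})$. Any three include an orthogonal pair and are simultaneously real. The trace of all four, taken in the order $1,3,2,4$, is not real.

We instead label the matrices (3.2) as $X_0,\dots,X_{n+1}$, in any order, and join them in a curve

$$
X(t)=\sum_{j=0}^{n+1}t^jX_j,\qquad t\in\mathbb R .
\tag{5.9}
$$

With primes denoting derivatives, we define

$$
\begin{aligned}
P_1(t)&={\rm Im\,Tr}\,[X,X']^3, &\qquad P_2(t)&={\rm Im\,Tr}\,X[X',X''],\\
P_3(t)&={\rm Im\,Tr}\,X^2[X',X''], &\qquad P_4(t)&={\rm Im\,Tr}\,X[X'',X'''] .
\end{aligned}
\tag{5.10}
$$

Their coefficients are polynomial CP-odd invariants. By the antisymmetry of $[X_i,X_j]$ and of ${\rm Tr}\,X_i[X_j,X_k]$, their degrees in $t$ are at most $6n$, $3n-3$, $4n$ and $3n-5$, respectively. For $n\geq2$ there are thus at most $16n-4$ coefficients. We show that *these coefficients form a complete set on the whole parameter space.*

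Assume that all $P_i$ vanish identically. On a suitable open interval, the eigenvalue multiplicities of $X$ are constant and $X=U\Lambda U^\dagger$, with $U$ unitary, $\Lambda$ diagonal and both smooth [11]. We shrink the interval whenever needed, so that each function considered below is either identically zero or nowhere zero. Put

$$
\Omega=U^\dagger U',\qquad Z_k=U^\dagger X^{(k)}U,\qquad\text{so that}\qquad Z_{k+1}=Z_k'+[\Omega,Z_k].
\tag{5.11}
$$

It suffices to choose $U$ so that $\Omega$ is real. In that case $O(t)=U(t_0)^\dagger U(t)$ solves $O'=O\Omega$ with $O(t_0)=\mathbb 1$, and is real. The polynomial $U(t_0)^\dagger X(t)U(t_0)=O\Lambda O^T$ is then real on an interval, and so are all its coefficients.

*Three distinct eigenvalues.* By $P_1=0$ and (3.1), a smooth rephasing of the columns of $U$ makes $Z_1$ real. For $i\ne j$ we have $(Z_1)_{ij}=(\Lambda_{jj}-\Lambda_{ii})\Omega_{ij}$. Hence $\Omega=\Omega_R+i\Sigma$, with $\Omega_R$ real and $\Sigma$ real and diagonal. It follows that ${\rm Im}\,Z_2=[\Sigma,Z_1]$.

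The conditions $P_2=P_3=0$ now give ${\rm Tr}\,\Lambda^a[Z_1,[\Sigma,Z_1]]=0$ for $a=1,2$, and the same holds trivially for $a=0$. Since $\Sigma$ is a linear combination of $\mathbb 1$, $\Lambda$ and $\Lambda^2$,

$$
0={\rm Tr}\,\Sigma\,[Z_1,[\Sigma,Z_1]]=-\big\|[\Sigma,Z_1]\big\|^2 .
\tag{5.12}
$$

Thus $\Sigma_{ii}=\Sigma_{jj}$ whenever $\Omega_{ij}\neq0$. The rephasing $U\to U\exp(-i\int\Sigma\,dt)$ then removes $\Sigma$ and leaves $\Omega_R$ unchanged.

*Two distinct eigenvalues.* Subtracting a smooth multiple of $\mathbb 1$ from $X$ does not affect $P_2$ or $P_4$. We may therefore take $\Lambda=\lambda E_{11}$ with $\lambda\ne0$. Choose the phase of the first column $u_1$ so that $u_1^\dagger u_1'=0$. If $u_1'\equiv0$, we can take $U$ constant. Otherwise we use a Frenet frame, with $u_2=u_1'/|u_1'|$ and the phase of $u_3$ chosen so that

$$
\Omega=\begin{pmatrix}0&-\kappa_1&0\\ \kappa_1&i\tau_1&-\kappa_2\\ 0&\kappa_2&i\tau_2\end{pmatrix},\qquad\kappa_1>0,\quad\kappa_2,\tau_1,\tau_2\in\mathbb R .
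\tag{5.13}
$$

From (5.11) we obtain $Z_1=\lambda'E_{11}+\lambda\kappa_1(E_{12}+E_{21})$ and ${\rm Im}(Z_2)_{21}=\lambda\kappa_1\tau_1$. Hence $P_2=2\lambda^3\kappa_1^2\tau_1$, and $\tau_1=0$.

Now $Z_2$ is real, with $(Z_2)_{31}=\lambda\kappa_1\kappa_2$, and ${\rm Im}\,Z_3=\tau_2[E_{33},Z_2]$. Hence $P_4=2\lambda^3\kappa_1^2\kappa_2^2\tau_2$. If $\kappa_2\neq0$, this gives $\tau_2=0$. If $\kappa_2\equiv0$, we remove $\tau_2$ by rephasing $u_3$.

*One eigenvalue.* Here $X\propto\mathbb 1$ and $U$ can be taken constant. This completes the proof.

The set can be shortened by the standard method of generic projection (see e.g. [12]). Suppose that it has $m$ elements, and let $\mathcal S\subset\mathbb R^m$ be the set of their joint values. This set is semialgebraic, and its dimension is at most $6n+10$, the number of physical parameters [2].

Consider the pairs $(L,s)$, with $L$ a real $N\times m$ matrix, $s\in\mathcal S\setminus\{0\}$ and $Ls=0$. They form a set of dimension at most $Nm-N+6n+10$. For $N=6n+11$ this is less than $Nm$, so almost every $L$ annihilates no non-zero element of $\mathcal S$. The corresponding linear combinations form a complete set, and

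$$
\nu_{\rm all}\le6n+11 .
\tag{5.14}
$$

### 5.3 The cost of dropping regularity

We close by showing that (4.8) does not extend to the whole parameter space for every $n$.

Let $u,\tilde u\in\mathbb R^{n+1}$ be unit vectors, with components labelled $0,\dots,n$. Take real $x\perp u$, $\tilde x\perp\tilde u$ and $y\in\mathbb R$, with $|x|^2+|\tilde x|^2+y^2=1$. Set $z=u+ix$ and $\tilde z=\tilde u+i\tilde x$. With $\overline M_q$ and $M_q$ as in section 4.2, consider

$$
m_u={\rm diag}(1,2,3),\qquad
m_d=\begin{pmatrix}4&z_0&\tilde z_0\\ z_0^*&4&iy\\ \tilde z_0^*&-iy&4\end{pmatrix}^{1/2},\qquad
\chi_r=\begin{pmatrix}1\\ z_r^*\\ \tilde z_r^*\end{pmatrix}.
\tag{5.15}
$$

The matrix under the root is positive by diagonal dominance. Complex conjugation reverses $(x,\tilde x,y)$.

If CP were conserved, $h^u_{\rm eff}$, $h^d_{\rm eff}$ and all $\chi_r\chi_r^\dagger$ would be simultaneously real. Since $h^u_{\rm eff}$ is diagonal and non-degenerate, a rephasing would achieve this. The $12$ and $13$ entries show that $z$ and $\tilde z$ would each be real up to a phase, so $x=\tilde x=0$. The relative phases in the rephasing would then be signs, and the $23$ entry of $h^d_{\rm eff}$ would give $y=0$. Thus all these models violate CP.

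The WB transformations ${\rm diag}(1,-1,1)$ and ${\rm diag}(1,1,-1)$ reverse $(u,x,y)$ and $(\tilde u,\tilde x,y)$, respectively. Invariants therefore descend to a sphere bundle over $\mathbb{RP}^n\times\mathbb{RP}^n$. The underlying vector bundle has rank $2n+1$. It is the sum of the two tangent bundles and the tensor product of the two tautological line bundles, so that [13]

$$
w=(1+\xi)^{n+1}(1+\eta)^{n+1}(1+\xi+\eta)\ \in\ \mathbb Z_2[\xi,\eta]/(\xi^{n+1},\eta^{n+1}).
\tag{5.16}
$$

For $n=2^s$ one has $(1+\xi)^{2n}=1$, and hence $(1+\xi)^{-n-1}=1+\xi+\dots+\xi^{n-1}$. The coefficient of $\xi^n\eta^{n-1}$ in $\overline w$ is then

$$
\sum_{i=1}^{n}\sum_{j=0}^{n-1}\binom{i+j}{i}=\binom{2n+1}{n}-n-1 .
\tag{5.17}
$$

This equals $1$ for $n=1$. For $n=2^s\ge2$ it is again odd, because the binomial coefficient is even by Lucas' theorem. Hence $\overline w_{2n-1}\neq0$, and (4.4) gives

$$
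\nu_{\rm all}\ge4n\qquad(n=2^s).
\tag{5.18}
$$

With two VLQs, for instance, seven invariants suffice for regular models, while at least eight are needed to cover all models.

## 6 Summary

We have given necessary and sufficient WB-invariant conditions for CP invariance with any number of up- and down-type isosinglet VLQs. For regular models, the $3n+1$ invariants of eq. (4.2) form a complete set and no smaller one exists, although there are only $2n+1$ phases. For a single VLQ, the four invariants of eq. (5.2) are complete without exception, and this number is also optimal.

For $n\ge2$ and unrestricted masses and mixing, eq. (5.10) provides an explicit complete set. In this case we have shown that the minimal number grows linearly with $n$, within the bounds of table 1, but we have not determined its exact value.

## A Odd Functions on Sphere Bundles

The statement (4.4) is classical, and the same argument underlies the non-immersion theorems for projective spaces. Let $\mathcal E$ have rank $b$ and base $\mathcal B$. Let $\omega$ be the first Stiefel–Whitney class of the tautological line bundle on the projective bundle $\mathbb P(\mathcal E)$. The projective bundle theorem [14] states that

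$$
H^*(\mathbb P(\mathcal E);\mathbb Z_2)=H^*(\mathcal B;\mathbb Z_2)[\omega]\,\big/\,\big(\omega^b+w_1\omega^{b-1}+\dots+w_b\big).
\tag{A.1}
$$

An odd function on the sphere bundle defines a section of the tautological line bundle. Thus $N$ such functions without a common zero define a nowhere-vanishing section of the sum of $N$ copies of it. The top Stiefel–Whitney class of this sum, $\omega^N$, must then vanish [13]. By (A.1), $N\geq b$ and there is a polynomial identity

$$
\omega^N=\big(\omega^b+w_1\omega^{b-1}+\dots+w_b\big)\sum_{j=0}^{N-b}q_j\,\omega^{N-b-j},\qquad q_j\in H^j(\mathcal B;\mathbb Z_2).
\tag{A.2}
$$

Setting $\omega=1$ gives $\overline w(\mathcal E)=q_0+\dots+q_{N-b}$. Hence $\overline w_j(\mathcal E)=0$ for $j>N-b$, which is (4.4).
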